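\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}[theorem]{Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OM}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title[Universality of the Bergman kernel]{Universality of the Bergman kernel\\ near a point of infinite type}
\author{Claude}
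\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smoothly bounded domains in $\C^2$, strongly pseudoconvex except at one point,
whose Bergman kernel, rescaled along the normal at that point, reproduces the Bergman kernel
of the product of a half-plane with \emph{every} Riemann surface. Along the same sequences
the ratio of the Bergman kernel to the K\"ahler--Einstein volume form tends to zero. Hence
Catlin's estimate of the kernel by the volume of a bidisc does not extend to infinite type.
This behaviour is generic among domains with a plurisubharmonic defining function whose
complex Hessian is flat at the point, and it occurs however mild the flatness is.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\OM\subset\C^2$ be a bounded pseudoconvex domain with $C^\infty$-smooth boundary, let
$B_\OM$ be its Bergman kernel, and write $K_\OM(p):=B_\OM(p,p)$. If $\Phi:\D^2\to\OM$ is
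holomorphic and injective and $\Phi(0)=p$, then $K_\OM(p)|\det\Phi'(0)|^2\le\pi^{-2}$. Catlin
\cite{Ca} proved that this elementary bound is sharp near a boundary point of finite type:
there is a $c>0$ such that each nearby $p\in\OM$ is the centre of an embedded bidisc with
\begin{equation}\label{E:catlin}
 K_\OM(p)\,|\det\Phi'(0)|^2\ \ge\ c.
\end{equation}
The optimal estimates known at points of infinite type have the same form. They cover
$\C$-convex domains \cite{NPZ}, the exponentially flat domains of Kim--Lee \cite{KL} and
Jaiswal \cite{J1,J2}, and Bharali's radial models $\{\im w>f(|z|)\}$ \cite{B1,B2}, which
range from mildly infinite-type to extremely flat. See also \cite{JK,Sh} for recent
asymptotic formulas. Each of these results assumes convexity or a special shape of the boundary,
and the question behind them is whether Catlin's estimate holds without any such
assumption. We show that it does not. In fact, the Bergman kernel of every Riemann surface
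can be present in the boundary behaviour of $B_\OM$ at a single point.

To rule out all bidiscs at once we use the density $V_\OM$ of the complete K\"ahler--Einstein
volume form, normalised by $\det(\partial_j\dbar_k\log V_\OM)=V_\OM$. The Schwarz lemma gives
$V_\OM(p)|\det\Phi'(0)|^2\le4$ for every holomorphic $\Phi:\D^2\to\OM$ with $\Phi(0)=p$. So
\eqref{E:catlin} implies $K_\OM(p)\ge (c/4)V_\OM(p)$.

Let $\B$ be the unit ball of $\C^2$. A smooth function or form is \emph{flat} if it vanishes to
infinite order at $0$. Fix a flat plurisubharmonic function $\Theta\ge0$ in
$C^\infty(\overline\B)$; the choice $\Theta=0$ is allowed.

\begin{definition}\label{D:class}
Let $\PP$ be the set of plurisubharmonic $\phi\in C^\infty(\overline\B)$ such that
$\phi(0)=0$, $d\phi(0)=0$, $\partial\dbar\phi$ is flat, and $\sup|\partial\phi/\partial w|<1/4$.
For $\phi\in\PP$ put
\[
 \OM_\phi:=\{(z,w)\in\B:\ \im w>\Theta(z,w)+\phi(z,w)\}.
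\]
\end{definition}

The set $\PP$ is open in a closed subset of $C^\infty(\overline\B)$, so it is a Baire space.
Each $\OM_\phi$ is pseudoconvex and has a smooth boundary point of infinite type at $0$, with
inner normal $\{(0,i\delta):\delta>0\}$. Below, $\HH$ is the upper half-plane with coordinate
$t$. A \emph{bordered surface} is a relatively compact, smoothly bounded domain in an open Riemann
surface. Kernels and volume densities are always pulled back with their Jacobian factors.

\begin{theorem}\label{T:universal}
There is a residual set of $\phi\in\PP$ for which $\OM=\OM_\phi$ has the following property.
Let $X$ be a bordered surface, let $x\in X$, and let $\mu$ be a continuous area form on
$\overline X$. Then there are a finite union $\Gamma\subset X\setminus\{x\}$ of real-analytic
arcs, open sets $U_j$ exhausting $(X\setminus\Gamma)\times\HH$, and injective holomorphic maps
$\Phi_j:U_j\to\OM$ such that:
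\begin{enumerate}[label=$(\alph*)$, leftmargin=25pt]
 \item $\Phi_j\to0$ uniformly, and $\Phi_j(q_j)$ lies on the inner normal for some points
 $q_j\to(x,i)$;
 \item $\Phi_j^*B_\OM\to B_{X\times\HH}$ locally uniformly in both variables on
 $(X\setminus\Gamma)\times\HH$;
 \item $\Phi_j^*V_\OM\ge\mu\,(\im t)^{-2}$ on $U_j$.
\end{enumerate}
\end{theorem}

Since $\mu$ is arbitrary, the Bergman kernel can be prescribed while the K\"ahler--Einstein
volume is made as large as we please. Since $\Theta$ is arbitrary, so is the degree of flatness.

\begin{theorem}\label{T:catlin}
Let $\theta:(0,1]\to(0,\infty)$ be bounded, with $\theta(r)=O(r^N)$ as $r\to0$ for every $N$.
There is a smoothly bounded domain $\OM\Subset\B$ with $0\in\partial\OM$, having a defining function on
$\overline\B$ whose complex Hessian at each $p\ne0$ is at least $\theta(|p|)$ times the identity,
such that:
\begin{enumerate}[label=$(\alph*)$, leftmargin=25pt]
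 \item For every Riemann surface $X$, compact or not, and every $x\in X$, there are
 biholomorphic germs $\Phi_j$ sending $(x,i)\in X\times\HH$ to points $p_j\to0$ of the inner
 normal, such that every Taylor coefficient of $\Phi_j^*K_\OM$ at $(x,i)$ converges to that of
 $K_{X\times\HH}$, while $\Phi_j^*V_\OM(x,i)\to\infty$.
 \item $\displaystyle\liminf_{\delta\to0^+}K_\OM(0,i\delta)/V_\OM(0,i\delta)=0$. In particular
 \eqref{E:catlin} fails along the normal, even if non-injective maps $\Phi$ are admitted.
\end{enumerate}
\end{theorem}

If $\theta(r)$ were a power of $r$, the origin would be of finite type and Catlin's theorem would
apply. So polynomial decay of the Hessian is the exact threshold for \eqref{E:catlin}.

The closest earlier results concern metrics rather than volume forms. Diederich--Forn{\ae}ss
\cite{DF} found a smooth pseudoconvex domain in $\C^3$ whose Bergman and Kobayashi metrics are
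not comparable; see \cite{Ed} for a recent real-analytic example with non-comparable invariant
metrics. Diederich--Herbort \cite{DH} showed that the expected lower bound for the Bergman metric
in the normal direction can fail. The device of placing bad one-variable data at ever smaller
scales near one boundary point is familiar from the work of Forn{\ae}ss--Sibony \cite{FS}, and a
universal domain of another kind, without boundary regularity, is due to Fridman \cite{Fr}. We
know of no earlier counterexample to \eqref{E:catlin} among smoothly bounded pseudoconvex domains in
$\C^2$. Our construction makes essential use of the dependence of $\phi$ on $\re w$, so it says
nothing about the rigid models $\{\im w>F(z)\}$. It also leaves open whether the opposite
inequality $K_\OM\le CV_\OM$ always holds in $\C^2$.

Section~\ref{S:examples} gives examples, and Section~\ref{S:prelim} recalls known results and
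explains the method. The two main constructions are in Section~\ref{S:lemmas}. The theorems are
proved in Sections~\ref{S:proof1} and~\ref{S:proof2}.

\section{Examples}\label{S:examples}

\begin{example}[Smoothly bounded domains with any degree of flatness]\label{Ex:mild}
Let $\theta$ be as in Theorem~\ref{T:catlin}, for instance $\theta(r)=\exp(-\log^2r)$, which
decays more slowly than every $e^{-1/r^\alpha}$. Put
$\theta^*(\tau):=\sup\{\theta(r):r\le1,\ r^2\le\tau\}$. Take a smooth $\beta\ge0$ supported in
$[1,2]$ with integral $1$, and define $\vartheta$ by
\[
 \vartheta(0)=0,\qquad \vartheta'(\tau)=A\int_1^2\theta^*(\tau u)\beta(u)\,du,
\]
where $A\ge1$ is so large that $\vartheta(1)>1$. Then $\vartheta'$ is non-decreasing and
$\vartheta'(r^2)\ge\theta(r)$. For $\tau>0$ it is smooth, with $j$-th derivative
$O(\tau^{-j}\theta^*(2\tau))$. Hence $\Theta(p):=\vartheta(|p|^2)$ is smooth, convex and flat,
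and its complex Hessian is at least $\theta(|p|)$. The convex function $\Theta-\im w$ is positive
on $\partial\B$ and negative somewhere, so $0$ is a regular value of it. Therefore, for every
$\phi\in\PP$ of small $C^1$-norm, $\OM_\phi\Subset\B$ is a smoothly bounded domain diffeomorphic
to the ball. It is strongly pseudoconvex away from $0$.
\end{example}

\begin{example}[Some of the limits]\label{Ex:limits}
The invariant $J_\OM:=\det(\partial_j\dbar_k\log K_\OM)/K_\OM$ has the normal limit $4\pi^2$ at
an exponentially flat point in $\C^2$ \cite{J2}. In Theorem~\ref{T:catlin}$(a)$, the choice $X=\D$ gives
a sequence with this limit. If $X$ is a torus, then $K_X$ is a positive constant in a flat
coordinate, and so $J_\OM(p_j)\to0$. If $X$ is compact of genus at least two, the limit of the Bergman
metrics along $X$ is the pull-back of the Fubini--Study metric by the canonical map of $X$. All of
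these occur on one normal line of one domain.
\end{example}

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
For a complex manifold $M$, possibly disconnected, $A^2(M)$ is the space of square-integrable
holomorphic forms of top degree and $B_M$ is its reproducing kernel. Recall that
$B_{M\times\HH}=B_MB_\HH$. On a hyperbolic Riemann surface, $V$ denotes the density of the
hyperbolic metric, normalised by $\partial\dbar\log V=V$. The disc of radius $R$ about $0$ is
$\D_R$. Open sets \emph{exhaust} $O$ if they lie in $O$ and each compact subset of $O$ lies in
all but finitely many of them. We write $B\preceq B'$ if the kernel $B'-B$ is positive semidefinite.

Let $S$ be an open Riemann surface. The \emph{hull} of a compact set $E\subset S$ is the union of $E$ and the
relatively compact components of $S\setminus E$. An open set $\Sigma\subset S$ is \emph{Runge} if
$S\setminus\Sigma$ has no compact component. In that case $\Sigma$ contains the hull of each of its
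compact subsets.

\subsection{Known results}

\begin{result}[H\"ormander \cite{Ho}]\label{R:hormander}
On a pseudoconvex open set $\OM\subset\B$, each $\dbar$-closed $(2,1)$-form $\alpha\in L^2$ equals
$\dbar u$ for some $u$ with $\|u\|\le C\|\alpha\|$, where $C$ is an absolute constant.
\end{result}

\begin{result}[Cheng--Yau \cite{CY}, Mok--Yau \cite{MY}]\label{R:KE}
Every bounded pseudoconvex domain $\OM$ has a complete K\"ahler--Einstein metric of negative
Ricci curvature. If $\mathcal V>0$ is smooth on $\OM$, $\log\mathcal V$ is strictly
plurisubharmonic, and $\det(\partial_j\dbar_k\log\mathcal V)\ge\mathcal V$, then $\mathcal V\le V_\OM$.
\end{result}

\begin{result}[Gunning--Narasimhan \cite{GN}; Behnke--Stein, see {\cite[Chapter~3]{Fo}}]\label{R:RS}
Let $S$ be an open Riemann surface. Then $S$ admits a holomorphic immersion into $\C$, and every
class in $H^1(S,\C)$ is represented by a holomorphic $1$-form. Moreover $S$ is Stein, and the hull
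of a compact set is compact and holomorphically convex.
\end{result}

We shall use the following form of the usual argument for the convergence of Bergman kernels.

\begin{lemma}\label{L:kernels}
Let $O\subset M$ be open, let $U_j$ exhaust $O$, and let $\Phi_j:U_j\to M_j$ be injective holomorphic
maps between manifolds of the same dimension. Then the kernels $\Phi_j^*B_{M_j}$ form a normal family.
Let $B$ be the limit of a subsequence.
\begin{itemize}[leftmargin=28pt]
 \item[$(U)$] Suppose that, whenever $f_j\in A^2(M_j)$ and $\|f_j\|\le1$, every locally uniform
 limit of a subsequence of $\Phi_j^*f_j$ extends to an element of $A^2(M)$ of norm at most $1$.
 Then $B\preceq B_M$ on $O$. This hypothesis always holds if $O=M$.
 \item[$(L)$] Suppose that for each $f$ in a dense subset of $A^2(M)$ there are $f_j\in A^2(M_j)$
 with $\Phi_j^*f_j\to f$ locally uniformly on $O$ and $\limsup\|f_j\|\le\|f\|$. Then
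 $B_M\preceq B$ on $O$.
\end{itemize}
In particular, $B_{M_j}\to B_M$ locally uniformly if the open sets $M_j$ exhaust $M$.
\end{lemma}

\begin{proof}
Normality follows from $\Phi_j^*K_{M_j}\le K_{U_j}$. The functional $f\mapsto\sum c_kf(p_k)$ has
squared norm $\sum c_k\bar c_lB_M(p_k,p_l)$ on $A^2(M)$, and likewise on $A^2(M_j)$. For $(U)$, pass
to a limit of unit vectors at which these norms are attained. For $(L)$, test the functional on
the $f_j$. If $O=M$, the hypothesis of $(U)$ is Fatou's lemma. For the last assertion take
$f_j=f|_{M_j}$.
\end{proof}

\subsection{The method}
If a bordered curve $\Sigma$ lies in $\partial\OM$ and has a suitable product neighbourhood, then at
points very close to $\Sigma$ the domain looks like $\Sigma\times\HH$. The difficulty is that
$\Sigma$ must fit into a $C^\infty$-small pseudoconvex perturbation of a real hyperplane in $\C^2$.
It is then spread without branching over the $z$-plane, with its sheets stacked in the direction
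of $\re w$. We proceed as follows.
\begin{itemize}[leftmargin=22pt]
 \item \emph{Step 1.} We introduce a countable family of coverings of the thrice-punctured
 sphere, built by iterating infinite cyclic coverings. Such towers are a standard tool in topology
 \cite{Hw}.
 \item \emph{Step 2.} Any bordered surface, with many tiny slits removed, embeds in one of these
 coverings in such a way that a separate parabolic end is attached at each slit. Square-integrable
 forms have no periods around such ends (compare \cite{AS}), so the Bergman kernel does not see
 the slits. The hyperbolic metric does see them.
 \item \emph{Step 3.} Each covering is realised in a pseudoconvex boundary. An infinite cyclic covering
 corresponds to a multivalued function with single-valued imaginary part, and adding a small multiple
 of that imaginary part to the defining function separates the sheets. All the scales used are powers
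 of one parameter, so flat terms do not interfere.
\end{itemize}

\section{Technical lemmas}\label{S:lemmas}

Let $S_0:=\C\setminus\{\pm1\}$, with coordinate $y$, and let
\[
 S_1:=\{(y,v)\in\C^2:\ e^{2\pi iv}=1-y^2\}.
\]
Then $y:S_1\to S_0$ is an infinite cyclic covering, and $v:S_1\to\C$ is a double covering
branched over $\Z$.

Let $\beta_1,\dots,\beta_l$ be disjoint oriented simple closed curves on a Riemann surface $S$, and let
$c_1,\dots,c_l\in\Z$. Cut $S$ along these curves, take copies of the result indexed by $\Z$, and
reglue them so that crossing $\beta_j$ from right to left raises the index by $c_j$. We call this the covering
\emph{dual to} $\sum c_j\beta_j$. Its components are trivial or infinite cyclic coverings of $S$, and
they depend only on the homology class of $\sum c_j\beta_j$.

\begin{definition}
A \emph{tower} is a sequence $S=S_n\to\dots\to S_1$, $n\ge1$, of connected infinite cyclic
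coverings obtained in this way. We also call $S$ a tower, write $\pi_i:S\to S_i$ for the
projections, and regard $y$ and $v$ as functions on $S$.
\end{definition}

Up to isomorphism there are countably many towers.

\begin{lemma}\label{L:parabolic}
Let $S$ be a tower.
\begin{enumerate}[label=$(\alph*)$, leftmargin=25pt]
 \item For each compact $Q\subset S$ there are $\chi\in C_c^\infty(S)$ with $0\le\chi\le1$,
 $\chi|_Q=1$ and $\|d\chi\|_{L^2}$ arbitrarily small.
 \item $V_S\ge c_0(1+|\im v|)^{-2}|dv|^2$, where $c_0>0$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
On $S_1$, pull back logarithmic cut-off functions from the $v$-plane. Suppose $(a)$ holds on
$S_{i-1}$. Smoothing the index gives a function $\kappa$ on $S_i$ that increases by a non-zero constant
under a generator of the deck group, and such that $d\kappa$ is the pull-back of a compactly supported
form. Take $\chi$ on $S_{i-1}$, equal to $1$ on the projection of $Q$, with $\|d\chi\|\le1/N$.
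Take a fixed cut-off $\chi_0\in C_c^\infty(\R)$ equal to $1$ near $0$. The function
$\chi\cdot\chi_0(\kappa/N)$ has compact support, which meets each fibre in $O(N)$ points. Its
Dirichlet integral is therefore $O(N\cdot N^{-2})$. This proves $(a)$.

As $V_S$ is the pull-back of $V_{S_0}$, part $(b)$ is an inequality on $S_0$. There
$|dv|=|y\,dy|/(\pi|1-y^2|)$ and $2\pi|\im v|=\big|\log|1-y^2|\big|$. So it follows from the standard
asymptotics of the hyperbolic metric at the cusps $\pm1$ and $\infty$.
\end{proof}

The next result is Step~2.

\begin{proposition}\label{P:surfaces}
Let $X$, $x$ and $\mu$ be as in Theorem~\ref{T:universal}. There is a finite union
$\Gamma\subset X\setminus\{x\}$ of real-analytic arcs with the following property. For all large $T$
there are a tower $S$ (depending on $T$), a Runge open set $\Sigma_T\subset S$, an open set $X_T\subset X$ and
an injective holomorphic map $\iota_T:X_T\to\Sigma_T$ with $\iota_T^*V_S\ge10\mu$. As
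$T\to\infty$, the sets $X_T\setminus\Gamma$ exhaust $X\setminus\Gamma$, and
$\iota_T^*B_{\Sigma_T}\to B_X$ locally uniformly in both variables on $X\setminus\Gamma$.
\end{proposition}

\begin{proof}
\emph{Part 1: cutting into strips.} Choose a smoothly bounded domain $X'$ with
$X\Subset X'\Subset Y$, where $Y$ is an open Riemann surface, and a holomorphic immersion
$\zeta:Y\to\C$. Put $\Gamma':=\{p\in X':\re\zeta(p)\in\pi\Z\}$ and $\Gamma:=\Gamma'\cap X$. After
multiplying $\zeta$ by a large constant and adding a generic one, we may assume that:
\begin{itemize}[leftmargin=22pt]
 \item $c_0|d\zeta|^2\ge40\mu$ on $X$;
 \item for each $p\in X'$, the horizontal segments of length at most $\pi$ issuing from $\zeta(p)$ lift to
 paths in $Y$ issuing from $p$;
 \item $\Gamma'$ misses $x$ and meets every component of $\partial X$, and the curves
 $\{\re\zeta\in\pi\Z\}$ are transversal to $\partial X$ and $\partial X'$.
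\end{itemize}
Thus $\Gamma'$ consists of finitely many arcs $\Gamma_1,\dots,\Gamma_d$, and $X'\setminus\Gamma'$ has
finitely many components $Y_1,\dots,Y_m$. The function $\im\zeta$ is strictly monotone along each
component of a level set of $\re\zeta$ in $Y$. Also, $\zeta$ is injective on each $Y_a$. To see this, slide
the points of $Y_a$ horizontally to the left edge of the strip over which $Y_a$ lies. By connectedness they
land in one component of a level set, on which $\zeta$ is injective. Two points with the same
$\zeta$ thus land at the same point, and they coincide by uniqueness of lifts.

Put $v_T:=Te^{i\zeta}$. It maps each $Y_a$ injectively into the upper or the lower half-plane, and each
$\Gamma_j$ injectively into $\R$.

\smallskip
\emph{Part 2: embedding in a tower.} On $\Gamma_j$, call the non-empty sets
\[
 \{p\in\Gamma_j:\ 2l-1<v_T(p)<2l\},\qquad l\equiv j\pmod d,
\]
the \emph{gaps}, and call the components of the rest of $\Gamma_j$ the \emph{slits}. The congruence
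ensures that different gaps have disjoint images under $v_T$. Let $O$ be $X'$ with all slits removed.
For large $T$ each $\Gamma_j$ contains a gap, so $O$ is connected.

On $\C\setminus\bigcup_l[2l,2l+1]$ fix a branch of $y=\sqrt{1-e^{2\pi iv}}$, and let $A\subset S_1$
be its graph. Since $v_T(O)$ avoids the intervals $[2l,2l+1]$, the map $v_T$ lifts to a holomorphic map
$O\to A$. The sets $\beta_l:=v^{-1}([2l-1,2l])\subset S_1$ are disjoint simple closed curves. The
preimage of $\beta_l$ in $O$ is empty or is a single gap. In the second case let $Y_a$ and $Y_b$ be the
components adjacent to this gap on which $\im v_T>0$ and $\im v_T<0$, respectively. Orient
$\beta_l$ so that $Y_a$ is on its left, and put $c_l:=a-b$. In the first case put $c_l:=0$.

Now lift the map $O\to A$ to the covering dual to $\sum c_l\beta_l$ by sending $Y_a$ into the copy with
index $a$. By the choice of the $c_l$, this lift extends continuously across the gaps. It is injective,
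because different $Y_a$ go to different copies and $v_T$ is injective on each $Y_a$ and on the union
of the gaps. We obtain a tower $S$ and an injective holomorphic map $\iota:O\to S$ that lies over
$A$ and satisfies $v\circ\iota=v_T$.

\smallskip
\emph{Part 3: attaching separate ends.} Fix a compact neighbourhood $\mathcal N$ of $\overline X$
in $X'$. For large $T$, each slit that meets $\mathcal N$ is mapped by $v_T$ onto an interval
$[2l,2l+2d-1]$. Fix smoothly bounded convex neighbourhoods $D_0\Subset D_0^*$ of $[0,2d-1]$ lying
within distance $1/4$ of it. Translating them by $2l$ and applying the local inverse of $v_T$, we get
neighbourhoods $D\Subset D^*$ of the slit. We call the sets $D$ \emph{holes}. There are finitely many of them.
The sets $D^*$ are disjoint and have diameter $O(1/T)$, so their total area tends to $0$.

Each curve $\partial D$ divides $O$ into the two connected sets $O\cap D$ and $O\setminus\overline D$.
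We treat the holes one after another. If $\gamma_D:=\iota(\partial D)$ does not separate $S$, replace
$S$ by the covering dual to $\gamma_D$. Lift $\iota$ by sending $O\setminus\overline D$ and $O\cap D$
into adjacent copies. The new surface is a chain of copies of $S\setminus\gamma_D$, so the new
$\gamma_D$ separates it. Suppose $\gamma_{D'}$ was already separating. The side of $\gamma_{D'}$ that
contains $\iota(O\cap D')$ is disjoint from $\gamma_D$, so it lifts homeomorphically, and
$\gamma_{D'}$ remains separating.

We end with a tower $S$ in which every $\gamma_D$ separates. Let $Z_D$ be the closure of the side
containing $\iota(O\cap D)$. Then $Z_D$ is disjoint from $\iota(O\setminus\overline D)$, and
the sets $Z_D$ are pairwise disjoint.

No $Z_D$ is compact. Indeed, take a point of $O\cap D$ whose image under $v_T$ lies just above
$2l+\frac12$, where $2l$ is the left end of the image of the slit. Lift to $S$ the vertical ray going down from this image. The
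lift starts in $\iota(O\cap D)$. From the moment the ray reaches the real axis, the lift no longer lies over $A$.
Hence it never meets $\gamma_D$, and $v$ is unbounded on $Z_D$.

Call a hole \emph{inner} if $\overline{D^*}\subset X$, and define
\[
 X_T:=X\setminus\bigcup_D\overline D,\qquad \iota_T:=\iota|_{X_T},\qquad
 \Sigma_T:=\iota(X_T)\cup\bigcup_{D\text{ inner}}Z_D.
\]
The set $\Sigma_T$ is open. For large $T$ we have $|v_T|\ge1$ on $X$, and $|dv_T|=|v_T||d\zeta|$.
So Lemma~\ref{L:parabolic}$(b)$ gives $\iota_T^*V_S\ge c_0|d\zeta|^2/4\ge10\mu$.

To see that $\Sigma_T$ is Runge, let $F$ be a component of $S\setminus\Sigma_T$. It meets
$\partial\Sigma_T$. So it contains either a point of $\gamma_D$ for some non-inner hole $D$, or a point
$\iota(p)$ with $p\in\partial X$ outside all holes. In the first case $F\supset Z_D$. In the second, follow
$\partial X$ from $p$ to a point of $\Gamma'$, and then follow $\Gamma'$ away from $X$. For large $T$ this
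path reaches a slit before leaving $\mathcal N$. Stop it when it first meets the closure of a hole $D$.
This hole is not inner, and $\iota$ maps the path into $S\setminus\Sigma_T$. Again
$F\supset Z_D$. So $F$ is not compact.

\smallskip
\emph{Part 4: convergence of the kernels.} We check the two hypotheses of Lemma~\ref{L:kernels}.
Choose cut-offs $\chi_D\in C_c^\infty(D^*)$, equal to $1$ near $\overline D$, which are translates of
one function in the coordinate $v_T$. Let $\alpha$ be a smooth closed square-integrable $1$-form on
$X$. For each inner hole let $F_D$ be the primitive of $\alpha$ on $D^*$ with mean zero in that
coordinate, and put
\[
 \alpha_T:=\alpha-\sum_{D\text{ inner}}d(\chi_DF_D).
\]
The $L^2$-norm of $1$-forms is conformally invariant. So Poincar\'e's inequality on $D_0^*$ gives
\begin{equation}\label{E:flatten}
 \|\alpha_T-\alpha\|_{L^2(X)}\le C\|\alpha\|_{L^2(X\cap\,\bigcup D^*)}\longrightarrow0 .
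\end{equation}
The form $\alpha_T$ vanishes near the closure of each inner hole. Transplanting it from $X_T$ by
$\iota$ and extending by zero, we get a closed form $\hat\alpha_T$ on $\Sigma_T$.

For $(L)$, let $\alpha\in A^2(X)$, and let $f_T$ be the orthogonal projection of
$\hat\alpha_T^{1,0}$ onto $A^2(\Sigma_T)$. The orthogonal complement of $A^2(\Sigma_T)$ among
$(1,0)$-forms is the closure of $\{\partial u:u\in C_c^\infty(\Sigma_T)\}$. For such $u$ we have
$\int\hat\alpha_T\wedge d\bar u=0$ and $\|\dbar u\|=\|\partial u\|$, whence
$|\langle\hat\alpha_T^{1,0},\partial u\rangle|\le\|\hat\alpha_T^{0,1}\|\,\|\partial u\|$. Therefore
\[
 \|f_T-\hat\alpha_T^{1,0}\|\le\|\hat\alpha_T^{0,1}\|\le\|\alpha_T-\alpha\|\longrightarrow0 .
\]
Thus $\iota_T^*f_T\to\alpha$ locally uniformly on $X\setminus\Gamma$, and $\limsup\|f_T\|\le\|\alpha\|$.

For $(U)$, let $f_T\in A^2(\Sigma_T)$ have norm at most $1$, and suppose that $\iota_T^*f_T\to f$ on
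$X\setminus\Gamma$ along a sequence. Extended by zero, these forms converge weakly to $f$ in $L^2(X)$,
and $\|f\|\le1$. Let $u\in C_c^\infty(X)$. For $\alpha=du$ we have $\alpha_T=du_T$, where
$u_T=u-\sum\chi_DF_D$ is constant near the closure of each inner hole. For large $T$, the support of
$u_T$ is compact in $X$ and misses the closures of the other holes. So $u_T$ defines a bounded smooth function $\hat u$
on $S$ which is constant on each $Z_D$. Its support lies in $\Sigma_T$, and $d\hat u$ has compact
support. Take $\chi$ from Lemma~\ref{L:parabolic}$(a)$, equal to $1$ on the support of $d\hat u$. Stokes'
theorem gives
\[
 0=\int f_T\wedge d(\chi\hat u)=\int f_T\wedge d\hat u+\int\hat u\,f_T\wedge d\chi .
\]
The last integral can be made arbitrarily small, so $\int_{X_T}\iota_T^*f_T\wedge du_T=0$. By
\eqref{E:flatten}, $\int_Xf\wedge du=0$. Hence $f$ is a closed $(1,0)$-form on all of $X$, that is,
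$f\in A^2(X)$.
\end{proof}

We now carry out Step~3. It is important that the exponent $a$ below does not depend on $R$.

\begin{lemma}\label{L:block}
Let $S$ be a tower, let $G\Subset S$ be open, let $x\in G$, let $\sigma$ be a smooth subharmonic function
on $S$, and let $k\ge2$. There are an integer $a\ge1$, a constant $C_0$, a compact set $L$ with
$y(\overline G)\subset L\subset S_0$, and functions $g_s\in\mathcal O(S)$, defined for small $s>0$, with the
following properties. We have $g_s(x)=0$, $dg_s(x)=0$ and $\|g_s\|_{C^1(\overline G)}=O(s)$, and the map
\[
 \Psi_s(\xi,t):=\big(y(\xi),\,g_s(\xi)+t\big)
\]
is injective on $G\times\D_{s^a}$. Moreover, for each $R>0$ and all sufficiently small $s$, there is a
smooth plurisubharmonic function $u_s$ on $\C\times\D_R$ such that:
\begin{enumerate}[label=$(\roman*)$, leftmargin=28pt]
 \item $u_s(y,w)=s(|y|^2-C_0)$ for $y\notin L$, and $\|u_s\|_{C^k(L\times\D_R)}=O(s)$;
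 \item $u_s\circ\Psi_s(\xi,t)=\im g_s(\xi)+s^a\sigma(\xi)$ on $G\times\D_{s^a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=S_n$. For $1\le i\le n$, Result~\ref{R:RS} provides $h_i\in\mathcal O(S_i)$ that increases
by $1$ under a generator of the deck group of $S_i\to S_{i-1}$. We take $h_1=-v$. We then subtract an
affine function of $y$ from each $h_i$ so that $h_i\circ\pi_i$ and its differential vanish at $x$. The function $\im h_i$
descends to a harmonic function on $S_{i-1}$, and
\begin{equation}\label{E:h1}
 \im h_1=\tfrac1{2\pi}\log|1-y^2|+O(1+|y|).
\end{equation}
Let $\mathsf m$ be a regularised maximum: a smooth convex function on $\R^2$, non-decreasing in
each variable, with bounded derivatives of each positive order, such that
$\mathsf m(\alpha,\beta)=\max(\alpha,\beta)$ if $|\alpha-\beta|\ge1$. We prove the following by
descending induction on $i=n,\dots,0$.

\smallskip
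\noindent$(*)_i$ \emph{There are an integer $a\ge1$, a sum $g_s$ of the functions $h_j\circ\pi_j$, $j>i$,
multiplied by fixed positive integer powers of $s$, and smooth plurisubharmonic functions $u_s$ on $S_i\times\C$
that are $O(s)$ in $C^k$ on each compact set, such that
$\Psi_s(\xi,t):=(\pi_i(\xi),g_s(\xi)+t)$ is injective on $G\times\D_{s^a}$ and $(ii)$ holds.}
\smallskip

For $i=n$ take $a=1$, $g_s=0$ and $u_s=s\sigma$. Suppose $(*)_i$ holds for some $i\ge1$, with data
$a',g',u',\Psi'$. Write $h=h_i$, and let $\pi:S_i\to S_{i-1}$ be the covering map. The map
\[
 J(\tilde p,\tau):=(\pi(\tilde p),\,h(\tilde p)+\tau)
\]
is a biholomorphism from $S_i\times\D_{1/2}$ onto an open set $\mathcal T\subset S_{i-1}\times\C$, because
the values of $h$ on a fibre differ by non-zero integers. Put $\mathcal K:=J(\pi_i(\overline G)\times\{0\})$.

We first construct a smooth plurisubharmonic function $b(p,\omega)$ on $S_{i-1}\times\C$, polynomial in
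$\omega$ and $\bar\omega$, such that
\begin{equation}\label{E:barrier}
 b<-2\ \text{ on }\mathcal K,\qquad \{b\le3\}\ \text{ is a compact subset of }\mathcal T.
\end{equation}
The function $F(\pi(\tilde p),\omega):=e^{2\pi i(\omega-h(\tilde p))}-1$ is well defined and holomorphic
on $S_{i-1}\times\C$, and its zero set is $J(S_i\times\{0\})$. Let $e_0\ge0$ be a smooth subharmonic
exhaustion of $S_{i-1}$, and let $e$ be a positive multiple of $e_0(p)+|\omega|^2$ with $e<1/2$ on
$\mathcal K$. Choose $N$ such that $N|F|\ge4$ on the compact set $\{e\le6\}\setminus\mathcal T$. Let $P$ be a
Taylor polynomial of $NF$ in $\omega$ with $|P-NF|<1/2$ on $\{e\le6\}$. Then $b:=|P|^2+e-3$ satisfies
\eqref{E:barrier}.

Let $\nu$ be the degree of $b$ in $(\omega,\bar\omega)$. Put $c:=k\nu+2$ and $s':=s^{c+1}$. Where
$b(p,w/s)<3$, write $(p,w/s)=J(\tilde p,\tau)$ and define
\[
 u_s(p,w):=s\im h(p)+s^c\,\mathsf m\Big(s^{-c}u'_{s'}\big(\tilde p,\,w-sh(\tilde p)\big),\ b(p,w/s)\Big).
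\]
Where $b(p,w/s)>2$, define $u_s(p,w):=s\im h(p)+s^cb(p,w/s)$. By \eqref{E:barrier}, the point
$(\tilde p,w-sh(\tilde p))=(\tilde p,s\tau)$ stays in a fixed compact set. So the first argument of
$\mathsf m$ is $O(s)$ in $C^k$ as a function of $(p,w)$. In particular the two definitions agree on their
overlap for small $s$, and $u_s$ is smooth and plurisubharmonic. On compact sets $b(p,w/s)$ is
$O(s^{-\nu})$ in $C^k$, so the composite with $\mathsf m$ is $O(s^{-k\nu})$ in $C^k$. Hence
\begin{equation}\label{E:leading}
 u_s=s\im h_i+O(s^2)\quad\text{in $C^k$ on each compact set.}
\end{equation}

Put $a:=(c+1)a'$ and $g_s:=s\,h\circ\pi_i+g'_{s'}$. If $(\xi,t)\in G\times\D_{s^a}$ and
$(p,w)=\Psi_s(\xi,t)$, then $(p,w/s)=J(\pi_i(\xi),\tau)$ with $\tau=(g'_{s'}(\xi)+t)/s=O(s^c)$. As
$J$ is injective, $(p,w)$ determines $\Psi'_{s'}(\xi,t)$, so $\Psi_s$ is injective. Also $(p,w/s)$ is
close to $\mathcal K$, so $b(p,w/s)<-2$ and $\mathsf m$ equals its first argument. Thus
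\[
 u_s\circ\Psi_s=s\im h\circ\pi_i+u'_{s'}\circ\Psi'_{s'}=\im g_s+s^a\sigma .
\]
This proves $(*)_{i-1}$.

It remains to extend the function $u_s$ of $(*)_0$ across $y=\pm1$. Put $q(y):=|y|^2-C_0$, with $C_0$ so
large that $q<\im h_1-3$ on $y(\overline G)$. By \eqref{E:h1}, $L:=\{y\in S_0:q\le\im h_1+3\}$ is compact.
On $\C\times\D_R$, replace $u_s$ by $s\,\mathsf m(u_s/s,q)$ over $\{q<\im h_1+3\}$, and by $sq$ over the
complement in $\C$ of $\{y\in S_0:q\le\im h_1+2\}$. By \eqref{E:leading} with $i=1$, for small $s$ these
definitions agree on their overlap, satisfy $(i)$, and leave $u_s$ unchanged over $y(\overline G)$.
\end{proof}

\section{The proof of Theorem~\ref{T:universal}}\label{S:proof1}

A \emph{test} consists of a tower $S$; a compact set $E\subset S$ equal to its hull; an open set $G$ with
$E\subset G\Subset S$; a point $x$ in the interior $E^\circ$; a compact neighbourhood $Q$ of $(x,i)$ in
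$E^\circ\times\HH$; and a number $\eps>0$. We express kernels on open subsets of $S\times\HH$ in the local coordinates
$(y,t)$, and put $\Delta:=K_{E^\circ\times\HH}-K_{G\times\HH}\ge0$. We say that $\psi\in\PP$
\emph{passes} the test if some injective holomorphic map $\Phi$ from a neighbourhood of $Q$ into
$\OM_\psi\cap\eps\B$ satisfies:
\begin{enumerate}[label=(T\arabic*), leftmargin=34pt]
 \item $\Phi(x,t)$ lies on the inner normal for some $t$ with $|t-i|<\eps$;
 \item $|\Phi^*B_{\OM_\psi}(p,q)-B_{G\times\HH}(p,q)|\le\sqrt{\Delta(p)\Delta(q)}+\eps$ for $p,q\in Q$;
 \item $\Phi^*V_{\OM_\psi}\ge\frac1{10}V_S\,(\im t)^{-2}$ on $Q$.
\end{enumerate}

\begin{proposition}\label{P:dense}
For each test, the set of $\psi\in\PP$ that pass it has dense interior.
\end{proposition}

\begin{proof}
Fix $\phi\in\PP$ and $k\ge2$. Since $E$ is holomorphically convex, there is a smooth subharmonic function
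$\sigma\ge0$ on $S$ with zero set $E$. For instance, take $\sum_j\eps_j\kappa(|f_j|^2)$ with rapidly decreasing
$\eps_j>0$, where $\kappa\ge0$ is smooth and convex with zero set $(-\infty,1]$, the $f_j\in\mathcal O(S)$
satisfy $|f_j|\le1$ on $E$, and the sets $\{|f_j|>1\}$ cover $S\setminus E$. Let $a$, $L$ and $g_s$ be given by
Lemma~\ref{L:block}. For small $r>0$ put
\[
 s:=r^{k+1},\qquad \delta:=s^{3a},\qquad M:=6a(k+1),\qquad\text{so that } r^M=\delta^2 .
\]

\emph{The perturbation.} As $\partial\dbar\phi$ is flat, the Taylor polynomials of $\phi$ at $0$ are
pluriharmonic. So there is a holomorphic polynomial $P=O(|p|^2)$ with $\phi=\im P+O(|p|^M)$. Put
$W:=w-P(z,w)$. Take $R>\sup_\B|W|$, and let $u_s$ be given by Lemma~\ref{L:block} for this $R$. Define
\[
 \phi_r(z,w):=\phi(z,w)+u_s\big(y(x)+z/r,\ W\big).
\]
This function is plurisubharmonic. By $(i)$, $\|\phi_r-\phi\|_{C^k(\overline\B)}=O(sr^{-k})=O(r)$. By $(ii)$,
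and because $\sigma=0$ near $x$, the difference $\phi_r-\phi$ is pluriharmonic near $0$ and vanishes there
together with its differential. Hence $\phi_r\in\PP$ for small $r$.

It now suffices to show that, for small $r$, every $\psi\in\PP$ with $\sup|\psi-\phi_r|<\delta^2$ passes
the test. So let $r\to0$ along any sequence, choose any such $\psi$ for each $r$, and write $\OM=\OM_\psi$.
We show that $\psi$ passes for all small $r$ in the sequence.

\smallskip
\emph{The chart.} The map $\Lambda:=(z,W)$ is biholomorphic near $0$, with $\Lambda'(0)$ the identity. On
$G\times\D_{s^{-2a}}$ define
\[
 \Phi_r(\xi,t):=\Lambda^{-1}\big(r(y(\xi)-y(x)),\ g_s(\xi)+\delta t\big).
\]
This map is injective and holomorphic, and its image lies in a ball of radius $O(r)$ about $0$. On that
ball $\Theta$ and $\phi-\im P$ are $O(r^M)=O(\delta^2)$. So $(ii)$ gives, uniformly on $G\times\D_{s^{-2a}}$,
\begin{equation}\label{E:chart}
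 (\im w-\Theta-\psi)\circ\Phi_r=\delta\big(\im t-s^{-2a}\sigma(\xi)+O(\delta)\big).
\end{equation}
Thus $\Phi_r$ maps each compact subset of $E^\circ\times\HH$ into $\OM\cap\eps\B$ when $r$ is small. Also
$(0,i\delta)=\Phi_r(x,i+O(\delta))$, which gives (T1).

\smallskip
\emph{The Bergman kernel.} Let $B$ be the limit of a subsequence of $\Phi_r^*B_\OM$ on $E^\circ\times\HH$.
By Lemma~\ref{L:kernels}$(U)$, $B\preceq B_{E^\circ\times\HH}$. We verify the hypothesis of $(L)$ for the
manifold $G\times\HH$.

Finite sums $f$ of forms $\alpha\wedge(t-\bar b)^{-2}dt$, with $\alpha\in A^2(G)$ and $b\in\HH$, are dense in
$A^2(G\times\HH)$. Fix such an $f$. Take cut-offs $\chi_1\in C_c^\infty(G)$ and $\chi_2\in C_c^\infty(\D)$ with
values in $[0,1]$, equal to $1$ near $E$ and near $0$ respectively. Put
$\chi:=\chi_1(\xi)\chi_2(s^{2a}t)$. For some $c>0$, the form $f$ is holomorphic on $G\times\{\im t>-c\}$, and it is
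$O((1+|t|)^{-2})$ there when $\xi\in\operatorname{supp}\chi_1$. By \eqref{E:chart},
$\im t>-O(\delta)$ on $\Phi_r^{-1}(\OM)$. So $\chi f$, transplanted by $\Phi_r$ and extended by zero, is a smooth
$(2,0)$-form $\tilde f$ on $\OM$, and $\limsup\|\tilde f\|\le\|f\|$.

On $\Phi_r^{-1}(\OM)\cap\operatorname{supp}d\chi$ we have $|t|\ge c's^{-2a}$ for some $c'>0$. This is clear where
$d\chi_2\neq0$, and it follows from \eqref{E:chart} where $d\chi_1\ne0$, since $\sigma$ has a positive lower bound
there. The integral of $|f|^2$ over this set is therefore $O(s^{4a})$. In the coordinates $(z,w)$, the gradient of
$\xi$ is $O(1/r)$ and that of $\delta t=W-g_s(\xi)$ is $O(1)$. So the gradient of $\chi$ is
$O(r^{-1}+s^{-a})=O(s^{-a})$. It follows that $\|\dbar\tilde f\|=O(s^a)$.

By Result~\ref{R:hormander} there is $f_r\in A^2(\OM)$ with $\|f_r-\tilde f\|=O(s^a)$. Then
$\limsup\|f_r\|\le\|f\|$, and $\Phi_r^*f_r\to f$ locally uniformly on $E^\circ\times\HH$. Hence
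\[
 B_{G\times\HH}\ \preceq\ B\ \preceq\ B_{E^\circ\times\HH}\quad\text{on }E^\circ\times\HH .
\]
The Cauchy--Schwarz inequality for the kernel $B-B_{G\times\HH}$ gives
$|B-B_{G\times\HH}|(p,q)\le\sqrt{\Delta(p)\Delta(q)}$. This holds for every limit $B$, so (T2) holds for small $r$.

\smallskip
\emph{The K\"ahler--Einstein volume.} We use the affine coordinates $y=y(x)+z/r$ and $w$ on $\C^2$. The
function $\varrho:=\phi_r-\im w-\delta^2$ is plurisubharmonic on $\B$. It is negative on $\OM$, because
$\Theta\ge0$, and $|\partial\varrho/\partial w|\ge1/4$. Choose two closed discs centred at $\pm1$ that miss $L$. Choose a smooth
function $\ell$ on $\C$ that equals $\log V_{S_0}$ outside these discs. Outside the discs
$\ell_{y\bar y}=e^\ell$. Over the discs $\varrho-s|y|^2$ is plurisubharmonic, by $(i)$. So there is a constant
$C_1>0$, independent of $r$, such that the complex Hessian of $\ell(y)+C_1\varrho/s$ is at least $e^\ell|dy|^2$
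throughout $\B$. On $\OM$ put
\[
 \mathcal V:=\frac{\exp(\ell(y)+C_1\varrho/s)}{8\varrho^2}.
\]
The complex Hessian of $\log\mathcal V$ is at least $2\varrho^{-2}|\partial\varrho|^2+e^\ell|dy|^2$. This form is
positive definite, with determinant
\[
 2\varrho^{-2}\,|\partial\varrho/\partial w|^2\,e^\ell\ \ge\ \frac{e^\ell}{8\varrho^2}\ \ge\ \mathcal V.
\]
By Result~\ref{R:KE}, $V_\OM\ge\mathcal V$ in these coordinates. On $Q$ we have
$\varrho\circ\Phi_r=-\delta\im t+O(\delta^2)$, as in \eqref{E:chart}, and $e^\ell=V_{S_0}$. The Jacobian of $\Phi_r$ from
$(y,t)$ to $(y,w)$ is $\delta(1+O(r))$. Since $\delta/s\to0$, we conclude that
$\Phi_r^*\mathcal V\to\frac18V_S(\im t)^{-2}$ uniformly on $Q$. This gives (T3).
\end{proof}

We can now prove the theorem. On each tower fix a countable basis of relatively compact discs and a countable dense set of
points. Consider only the tests in which $G$ is a finite union of basis discs, $E$ is the hull of a finite
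union of closed basis discs, $x$ belongs to the dense set, $Q$ is the product of a finite union of closed basis discs with a
rectangle having rational vertices, and $\eps$ is rational. There are countably many such tests. By
Proposition~\ref{P:dense}, the functions $\phi$ that pass all of them form a residual subset of $\PP$. Fix one of these,
and let $\OM=\OM_\phi$.

Let $X$, $x$ and $\mu$ be given, and apply Proposition~\ref{P:surfaces}. Fix a large $T$. As $\Sigma_T$ is Runge, we can
choose tests $(S,E_\nu,G_\nu,x_\nu,Q_\nu,1/\nu)$ from our list such that $G_\nu\Subset\Sigma_T$, the interiors of the
$Q_\nu$ exhaust $\Sigma_T\times\HH$, and $x_\nu\to\iota_T(x)$. By Lemma~\ref{L:kernels}, both
$B_{E_\nu^\circ\times\HH}$ and $B_{G_\nu\times\HH}$ converge locally uniformly to $B_{\Sigma_T\times\HH}$. So (T2) shows that
the maps $\Phi_{T,\nu}$ furnished by these tests satisfy
\[
 \Phi_{T,\nu}^*B_\OM\longrightarrow B_{\Sigma_T}B_\HH\quad\text{locally uniformly as }\nu\to\infty .
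\]
On the other hand, $\iota_T^*B_{\Sigma_T}\to B_X$ locally uniformly on $X\setminus\Gamma$ as $T\to\infty$. Take
relatively compact open sets $U_j\ni(x,i)$ exhausting $(X\setminus\Gamma)\times\HH$. For each $j$ choose first $T_j$ and then
$\nu_j$ large enough, and put
\[
 \Phi_j:=\Phi_{T_j,\nu_j}\circ(\iota_{T_j}\times\mathrm{id})\big|_{U_j}.
\]
Then $(b)$ holds. Part $(a)$ follows from (T1) and $\Phi_{T,\nu}(Q_\nu)\subset\nu^{-1}\B$. Part $(c)$ follows from (T3) and
$\iota_T^*V_S\ge10\mu$. \hfill$\Box$

\section{The proof of Theorem~\ref{T:catlin}}\label{S:proof2}

Let $\Theta$ be the function constructed from $\theta$ in Example~\ref{Ex:mild}. A residual subset of $\PP$ is dense, so we
can choose $\phi$ satisfying the conclusion of Theorem~\ref{T:universal} with $C^1$-norm as small as that example requires. Then
$\OM:=\OM_\phi$ is smoothly bounded. Its defining function $\Theta+\phi-\im w$ has complex Hessian at least $\theta(|p|)$.

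Let $X$ be a Riemann surface, let $x\in X$, and fix a coordinate near $x$. If $X$ is compact, remove a point other than $x$;
this does not change $A^2(X)$. Exhaust $X$ by bordered surfaces $X_\nu\ni x$. By Lemma~\ref{L:kernels},
$B_{X_\nu\times\HH}\to B_{X\times\HH}$ locally uniformly. Apply Theorem~\ref{T:universal} to $X_\nu$, with an area form $\mu$ whose
density near $x$ exceeds $2\nu$. The convergence in its part $(b)$ is uniform near $(x,i)$. The kernels are holomorphic in the first
variable and antiholomorphic in the second, so all their derivatives converge as well.

Precompose the $j$-th map with the translation of our coordinates that takes $(x,i)$ to $q_j$. For $j$ large, this gives a
biholomorphic germ $\Phi^\nu$ with the following properties. The point $p_\nu:=\Phi^\nu(x,i)$ lies on the inner normal, and
$|p_\nu|<1/\nu$. The Taylor coefficients of order at most $\nu$ of $(\Phi^\nu)^*K_\OM$ and $K_{X_\nu\times\HH}$ at $(x,i)$ differ by less than
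$1/\nu$. Finally, $(\Phi^\nu)^*V_\OM(x,i)\ge\nu$. Letting $\nu\to\infty$ proves $(a)$.

The Jacobian factors cancel in the quotient $K_\OM/V_\OM$. Hence
\[
 \frac{K_\OM(p_\nu)}{V_\OM(p_\nu)}=\frac{(\Phi^\nu)^*K_\OM(x,i)}{(\Phi^\nu)^*V_\OM(x,i)}\longrightarrow0 .
\]
Every holomorphic map $\Phi:\D^2\to\OM$ with $\Phi(0)=p_\nu$ satisfies
$K_\OM(p_\nu)|\det\Phi'(0)|^2\le4K_\OM(p_\nu)/V_\OM(p_\nu)$, by the Schwarz lemma for volume forms \cite{MY}. This proves $(b)$.
\hfill$\Box$

\end{document}
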